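\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem*{Rem}{Remark}

\newcommand{\Lmu}[1]{\mathrm{L}_\mu^{#1}}
\newcommand{\MSO}{\mathrm{MSO}}
\newcommand{\Dia}{\Diamond}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\blk}{\mathsf{b}}
\newcommand{\goal}{\mathsf{end}}
\newcommand{\port}{\mathsf{p}}
\DeclareMathOperator{\Suc}{Suc}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\sig}{sig}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\lead}{lead}
\DeclareMathOperator{\car}{car}

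\title{Regular Tree Languages and Separation\\ by the Modal $\mu$-Calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that it is undecidable whether two regular languages of infinite trees can be
separated by a formula of the modal $\mu$-calculus. This holds already for languages that are
defined in the graded $\mu$-calculus and contain no pair of bisimilar trees, and it remains
true if the separator may count successors up to any fixed threshold.
\end{abstract}

\section{Introduction}

By a theorem of Janin and Walukiewicz~\cite{JW96}, the modal $\mu$-calculus expresses exactly
those properties of monadic second-order logic ($\MSO$) that are invariant under bisimulation.
Their proof is effective, so one can decide whether a regular (that is, $\MSO$-definable)
language of trees is definable in the $\mu$-calculus. Once definability is understood for a
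logic, the next question is that of \emph{separation}: given two regular languages, is there a
formula that is true on the first one and false on the second? For languages of words this
question has become a central tool, see for instance~\cite{PZ16}. For the $\mu$-calculus it asks
whether the inconsistency of two specifications that count successors can be explained without
counting.

Several neighbouring problems have been solved. Otto~\cite{Otto99} showed how to decide whether
a formula of the $\mu$-calculus is equivalent to one without fixed points. Jung and
Ko\l odziejski~\cite{JK25} decided the corresponding separation problem, also for inputs with
graded modalities. The elimination of counting was studied by Kuijer, Tan, Wolter, and
Zakharyaschev~\cite{KTWZ25}. They proved that separation of graded modal formulae by ungraded
ones is undecidable when converse modalities, nominals, and the universal modality are all
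present, and that it becomes decidable when converse modalities or nominals are dropped.
In none of these results may the separator contain arbitrary fixed points. For regular languages
of finite trees, Boja\'nczyk~\cite{Boj17} proved undecidability of separation by deterministic
tree-walking automata, using an argument specific to those automata. As far as we know,
separation by the $\mu$-calculus itself has remained open.

In this article we show that this problem is undecidable. The two inputs can be taken from the
graded $\mu$-calculus, without converse modalities or nominals, and it does not matter whether
they are interpreted over trees, over arbitrary transition systems, or over finite ones.
The same holds, for every fixed~$k$, for separators that can count up to~$k$.
One might expect the theorem of Janin and Walukiewicz to extend to pairs of languages, so that
a separator exists as soon as no tree of one language is bisimilar to a tree of the other.
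We show that this is true for finite trees. For infinite trees it is false: none of the
instances produced by our reduction contains a bisimilar pair.

The proof has two parts. We first consider bisimulations in which related labels need not be
equal, but only have to belong to a given relation. We replace the labels by recursive calls
of a fixed-point formula, and we show that a separator for the resulting languages exists
precisely when there is no such relaxed bisimulation. In the second part we use the fact that
relaxed bisimulations are not transitive to force one of them to contain arbitrarily large grids.

Section~\ref{Sect: logic} introduces the logics and proves a replacement lemma.
In Section~\ref{Sect: finite} we deal with finite trees.
The main theorem and its consequences are stated in Section~\ref{Sect: main},
and Section~\ref{Sect: proof} contains the proof.

\section{Graded fixed-point formulae}\label{Sect: logic}

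A \emph{transition system} consists of a set of states, an edge relation, and a labelling
that assigns to each state a subset of some finite set of propositions.
We write $\Suc(w)$ for the set of successors of a state~$w$. This set may be infinite.
A \emph{tree} is a system with a root from which each state is reached by a unique path.
Formulae are evaluated at a state and, in the case of a tree, at the root.
We set $[n] := \{0,\dots,n-1\}$.

\begin{Def}
(a) The formulae of the \emph{graded $\mu$-calculus} are given by
\[
  \varphi ::= \top \mid \bot \mid p \mid \neg p \mid X \mid
  \varphi\land\varphi \mid \varphi\lor\varphi \mid
  \Dia_j\varphi \mid \Box_j\varphi \mid \mu X.\varphi \mid \nu X.\varphi\,,
\]
where $p$ is a proposition, $X$ a variable, and $j \geq 1$.
The formula $\Dia_j\varphi$ states that at least $j$ successors satisfy~$\varphi$,
and $\Box_j\varphi$ states that fewer than $j$ successors fail to do so.
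We abbreviate $\Dia_1$ and $\Box_1$ by $\Dia$ and $\Box$.

(b) For $k \geq 1$, we denote by $\Lmu k$ the set of closed formulae all of whose modalities
have an index $j \leq k$. Thus $\Lmu 1$ is the \emph{modal $\mu$-calculus.}

(c) A formula $\chi$ \emph{separates} $\varphi$ and $\psi$ if $\varphi \models \chi$ and
$\psi \models \neg\chi$. Separation over a class of systems is defined by restricting both
entailments to that class.
\end{Def}

We also use least and greatest solutions of finite systems of equations. By Beki\'c's principle
their components are expressible by formulae~\cite{AN01}. Every formula can be translated
into $\MSO$ and is invariant under unravelling. We need the following two results.

\begin{Thm}[Kupferman, Sattler, Vardi~\cite{KSV02}]\label{Thm: KSV}
Satisfiability for the graded $\mu$-calculus is decidable, and every satisfiable formula holds
in a tree of finite, bounded degree.
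\end{Thm}

\begin{Thm}[Janin, Walukiewicz~\cite{JW96}]\label{Thm: JW}
An $\MSO$-sentence is invariant under bisimulation over trees if, and only if,
it is equivalent over trees to a formula of\/ $\Lmu 1$.
\end{Thm}

\begin{Rem}
By Rabin's Basis Theorem~\cite{Rabin72}, the tree in Theorem~\ref{Thm: KSV} can be chosen with
only finitely many subtrees up to isomorphism. It is then the unravelling of a finite system,
whose states are pairs of a subtree and its position among its siblings.
Hence entailment between graded formulae, and with it separation, is the same over all systems,
over finite systems, over trees, and over finitely branching trees.
\end{Rem}

The notion of bisimulation that belongs to $\Lmu k$ is a bounded form of graded
bisimulation~\cite{dR00}. It will be convenient to give its back-and-forth condition a name.

\begin{Def}
(a) A relation $Z$ \emph{$k$-matches} a set $U$ with a set $V$ if
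\begin{itemize}
\item for every $I \subseteq U$ with $|I| \leq k$, there is an injection $\iota : I \to V$
  with $(u,\iota(u)) \in Z$ for all $u \in I$, and
\item for every $J \subseteq V$ with $|J| \leq k$, there is an injection $\iota : J \to U$
  with $(\iota(v),v) \in Z$ for all $v \in J$.
\end{itemize}

(b) A \emph{$k$-bisimulation} is a relation $Z$ between states such that, whenever
$(w,w') \in Z$, the states $w$ and $w'$ have the same label and $Z$ $k$-matches
$\Suc(w)$ with $\Suc(w')$. We call $w$ and $w'$ \emph{$k$-bisimilar,} and write $w \sim_k w'$,
if some $k$-bisimulation contains $(w,w')$.
\end{Def}

By Hall's Marriage Theorem, $Z$ $k$-matches $U$ with $V$ if, and only if, every set of
$j \leq k$ elements on either side has at least $j$ neighbours on the other side.
The condition is preserved by enlarging~$Z$, by disjoint unions, and by composition.
In particular $\sim_k$ is an equivalence relation and itself a $k$-bisimulation.
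For $k = 1$ it is ordinary bisimilarity.

Let us recall the evaluation game of a formula $\chi \in \Lmu k$ in which no variable is bound
twice. Its positions are pairs $(\xi,w)$ of a subformula and a state.
At $(\Dia_j\xi,w)$, Verifier chooses $j$ distinct successors of~$w$, Falsifier selects one of
them, say~$w'$, and the play continues at $(\xi,w')$. At $(\Box_j\xi,w)$ the roles are exchanged.
A player who cannot move loses. All other moves are the usual ones and leave the state unchanged.
The winner of an infinite play depends only on which subformulae occur infinitely often.
Verifier wins from $(\chi,w)$ if, and only if, $w$ satisfies~$\chi$.
(This is the game for the modal $\mu$-calculus~\cite{EJ91}, played on the system where the
$j$-element sets of successors have been added as auxiliary states.)
The \emph{type} of a state is the set
\[
  \tp_\chi(w) := \{\, \xi \mid \text{Verifier wins from } (\xi,w) \,\}\,.
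\]
There are finitely many types. We write $w \equiv_\chi w'$ if $\tp_\chi(w) = \tp_\chi(w')$.

The next lemma is a form of the familiar fact that subtrees can be exchanged for subtrees of the
same type, even at infinitely many places at once.

\begin{Lem}\label{Lem: replacement}
Let $\chi \in \Lmu k$ and let $B$ be a relation between states such that, whenever
$(w,w') \in B$, the states $w$ and $w'$ have the same label and $B \cup {\equiv_\chi}$
$k$-matches $\Suc(w)$ with $\Suc(w')$. Then $B \subseteq {\equiv_\chi}$.
\end{Lem}
\begin{proof}
Let $(w,w') \in B$. Since the converse of~$B$ also satisfies the hypothesis, it is enough to show
that $\tp_\chi(w) \subseteq \tp_\chi(w')$. Fix a winning strategy for Verifier from $(\xi,w)$.
While playing from $(\xi,w')$, she maintains a shadow play from $(\xi,w)$ that follows this
strategy. The two plays will always be at the same subformula, and their states will be related
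by $B \cup {\equiv_\chi}$. All positions of the shadow play are winning for her.
So, if the two states ever have the same type, the actual position is also winning and she
switches to a winning strategy for it.

Until then the states are related by~$B$. They satisfy the same literals, and non-modal moves
are copied from one play to the other. At a formula $\Dia_j\zeta$, her strategy provides
$j \leq k$ successors in the shadow play. She plays their image under an injection given by the
hypothesis, and copies Falsifier's answer back along this injection.
At a formula $\Box_j\zeta$, she transfers Falsifier's $j$ successors to the shadow play along
an injection, and answers with the one whose image her strategy selects.
If the play is infinite and she never switches, both plays have the same sequence of
subformulae, so she wins.
\end{proof}

\section{Finite trees}\label{Sect: finite}

We begin with the case where bisimilar models are the only obstacle to separation.

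\begin{Thm}\label{Thm: finite}
Let $k \geq 1$. Two $\MSO$-sentences $\varphi$ and $\psi$ are separated over finite trees by a
formula of\/ $\Lmu k$ if, and only if, there are no finite trees $s \sim_k t$ with
$s \models \varphi$ and $t \models \psi$.
\end{Thm}
\begin{proof}
$(\Rightarrow)$ By Lemma~\ref{Lem: replacement}, $k$-bisimilar trees satisfy the same formulae
of $\Lmu k$.

$(\Leftarrow)$ All trees in this proof are finite. Let $\Th(t)$ be the $\MSO$-theory of~$t$ up to
the maximum of the quantifier ranks of $\varphi$ and~$\psi$. There are finitely many such
theories. We write $a(t_1,\dots,t_n)$ for the tree with root label~$a$ and immediate subtrees
$t_1,\dots,t_n$. By the usual composition argument, its theory is determined by $a$ and
$\Th(t_1),\dots,\Th(t_n)$. Set
\[
  C(t) := \{\, \Th(t') \mid t' \sim_k t \,\}\,,
\]
and fix a finite set $F$ containing exactly one tree for each value of~$C$.
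We define a map $\rho$ from trees to~$F$ by induction. For $t = a(t_1,\dots,t_n)$, let $\rho(t)$
be the element of~$F$ with
\[
  C(\rho(t)) = C\bigl(a(\rho(t_1),\dots,\rho(t_n))\bigr)\,.
\]

We claim that $\Th(t) \in C(\rho(t))$. By induction, there are trees $t'_i \sim_k \rho(t_i)$ with
$\Th(t'_i) = \Th(t_i)$. The tree $a(t'_1,\dots,t'_n)$ has the same theory as~$t$ and is
$k$-bisimilar to $a(\rho(t_1),\dots,\rho(t_n))$, which proves the claim.

Let $K$ be the set of all trees~$t$ such that $\rho(t)$ is $k$-bisimilar to a model of~$\varphi$.
By the claim, $K$ contains all models of~$\varphi$. If it contained a model $t$ of~$\psi$, then
$\rho(t)$ would be $k$-bisimilar to models of both sentences, contrary to our assumption.

It remains to define $K$ in $\Lmu k$. For $t = a(t_1,\dots,t_n)$ and $r \in F$, let $m(r)$ be the
minimum of $k$ and the number of indices~$i$ with $\rho(t_i) = r$. The pair $(a,m)$ determines
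$a(\rho(t_1),\dots,\rho(t_n))$ up to~$\sim_k$, and hence it determines $\rho(t)$.
Consider the equations
\[
  X_r = \bigvee_{(a,m)} \Bigl[\, \lambda_a
     \land \bigwedge_{m(r') > 0} \Dia_{m(r')} X_{r'}
     \land \bigwedge_{m(r') < k} \Box_{m(r')+1} \bigvee_{r'' \neq r'} X_{r''} \Bigr]\,,
  \qquad r \in F\,,
\]
where $(a,m)$ ranges over the pairs that yield the value~$r$, and $\lambda_a$ states that the
label is~$a$. By induction on the height, in every solution $X_r$ holds exactly at the vertices
whose subtree is mapped to~$r$. Thus $K$ is defined by a disjunction of components of the least
solution.
\end{proof}

Since $\MSO$ is decidable over finite trees, we can search in parallel for a separator and for
a pair of $k$-bisimilar models. By the theorem, exactly one of the two searches succeeds.

\begin{Cor}
It is decidable whether two $\MSO$-sentences are separated over finite trees by a formula
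of\/ $\Lmu k$.
\end{Cor}

\section{The separation problem}\label{Sect: main}

The map $\rho$ above is computed from the leaves upwards. Our main result shows that nothing can
take its place for infinite trees. We state it as a reduction from the domino problem.

\begin{Def}
A \emph{domino system} $\calD = (D,H,V)$ consists of a finite non-empty set~$D$ and two relations
$H,V \subseteq D \times D$. A \emph{tiling} of a set $A \subseteq \mathbb N^2$ is a map
$\tau : A \to D$ such that $(\tau(x,y),\tau(x+1,y)) \in H$ and $(\tau(x,y),\tau(x,y+1)) \in V$
whenever the points in question belong to~$A$. We call $\calD$ \emph{solvable} if
$\mathbb N^2$ has a tiling.
\end{Def}

By K\H onig's Lemma, $\calD$ is solvable if, and only if, arbitrarily large squares $[n]^2$ have
tilings. By Berger's Theorem~\cite{Berger66}, the set of unsolvable systems is
$\Sigma^0_1$-complete.

\begin{Thm}\label{Thm: main}
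Given $k \geq 1$ and a domino system~$\calD$, one can compute formulae
$\varphi,\psi \in \Lmu{64k+1}$ with the following properties.
\begin{itemize}
\item[\textup{(a)}] No model of $\varphi$ is $k$-bisimilar to a model of~$\psi$.
\item[\textup{(b)}] If $\calD$ is solvable, no formula of\/ $\Lmu k$ separates $\varphi$
  and~$\psi$.
\item[\textup{(c)}] If $\calD$ is not solvable, $\varphi$ and $\psi$ are separated by a formula
  $\mu X.\vartheta \in \Lmu k$ where $\vartheta$ contains no fixed-point operator.
\end{itemize}
\end{Thm}

The proof is given in Section~\ref{Sect: proof}. Here we collect what follows from it.
By Theorem~\ref{Thm: KSV} one can check whether a given formula is a separator.
So separability is recursively enumerable, and we obtain its exact complexity.

\begin{Cor}\label{Cor: undecidable}
For every fixed $k \geq 1$, it is $\Sigma^0_1$-complete whether two formulae of the graded
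$\mu$-calculus are separated by a formula of\/ $\Lmu k$. This holds over all systems, over finite
systems, over trees, and over finitely branching trees. In particular, there is no computable
bound on the length of a shortest separator.
\end{Cor}

Because of the gap between (b) and~(c), separation is also undecidable for every fragment of
$\Lmu k$ that contains the formulae from~(c), such as the alternation-free one.
For $k = 1$, Theorem~\ref{Thm: JW} lets us restate the result in terms of languages.

\begin{Cor}
It is undecidable whether, for two regular tree languages $L_1$ and $L_2$, there is a
bisimulation-invariant regular language that contains $L_1$ and is disjoint from~$L_2$.
\end{Cor}

Applying Theorem~\ref{Thm: main} to a solvable system with a single domino shows that
Theorem~\ref{Thm: finite} does not extend to infinite trees.

\begin{Cor}
There are two regular tree languages that are separated by a bisimulation-invariant class of
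trees, but not by a formula of the modal $\mu$-calculus.
\end{Cor}

Finally, definability becomes undecidable when it is taken relative to a regular language.

\begin{Cor}
Given $\MSO$-sentences $\gamma$ and $\varphi$ such that $\varphi$ is bisimulation-invariant over
the trees satisfying~$\gamma$, it is undecidable whether $\varphi$ is equivalent over these trees
to a formula of the modal $\mu$-calculus.
\end{Cor}
\begin{proof}
Take $\varphi$ and $\psi$ from Theorem~\ref{Thm: main} with $k = 1$ and set
$\gamma := \varphi \lor \psi$. Invariance follows from~(a). As $\varphi \land \psi$ is
unsatisfiable, a formula is equivalent to~$\varphi$ over the models of~$\gamma$ if, and only if,
it separates $\varphi$ and~$\psi$.
\end{proof}

\begin{Rem}
The proof of~(b) uses states with unboundedly many successors. We make no claim about separation
over trees of a fixed maximal degree.
\end{Rem}

\section{The proof of Theorem~\ref{Thm: main}}\label{Sect: proof}

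We fix $k \geq 1$ throughout. The reduction passes through a combinatorial problem about pairs
of tree grammars, which we introduce first.

\begin{Def}
(a) A \emph{grammar} consists of a finite set $Q$ of symbols, an initial symbol, and finitely
many rules $q \to q_1\dots q_n$ with $n \geq 1$ and $q,q_1,\dots,q_n \in Q$.
A \emph{derivation} is a tree~$g$ whose vertices $u \in \dom(g)$ carry symbols $g(u) \in Q$,
such that the root carries the initial symbol and the successors of each vertex~$u$ can be
listed without repetition as $u_1,\dots,u_n$ with $g(u) \to g(u_1)\dots g(u_n)$ a rule.

(b) An \emph{instance} is a triple $(\calG,\calH,R)$ where $\calG$ and $\calH$ are grammars with
sets of symbols $Q$ and~$Q'$, and $R \subseteq Q \times Q'$.

(c) A \emph{correspondence} for this instance consists of derivations $g$ of~$\calG$ and
$h$ of~$\calH$ and a relation $Z \subseteq \dom(g) \times \dom(h)$ that contains the pair of
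roots and satisfies, for all $(u,v) \in Z$,
\[
  (g(u),h(v)) \in R
  \quad\text{and}\quad
  Z \text{ $k$-matches } \Suc(u) \text{ with } \Suc(v)\,.
\]
It is \emph{difunctional} if $(u,v),(u',v),(u',v') \in Z$ implies $(u,v') \in Z$.
\end{Def}

Correspondences are a variant of the directed simulations that characterise positive modal
formulae~\cite{KdR97}. They have the usual finite approximations.
For vertices $u$ of~$g$ and $v$ of~$h$, we write $u \preceq_0 v$ if $(g(u),h(v)) \in R$.
We write $u \preceq_{n+1} v$ if, in addition, $\preceq_n$ $k$-matches $\Suc(u)$ with $\Suc(v)$.
By induction, ${\preceq_{n+1}} \subseteq {\preceq_n}$.
Finally, $g \preceq_n h$ means that the two roots are related by~$\preceq_n$.

\begin{Lem}\label{Lem: compactness}
If an instance has no correspondence, there is a number~$n$ such that no derivations $g$
of~$\calG$ and $h$ of~$\calH$ satisfy $g \preceq_n h$.
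\end{Lem}
\begin{proof}
Suppose there is no such~$n$. Whether $g \preceq_n h$ depends only on the vertices of depth at
most~$n$, and there are finitely many such initial parts up to isomorphism.
By K\H onig's Lemma we find derivations $g$ and~$h$ with $g \preceq_n h$ for all~$n$.
Let $Z$ be the intersection of the relations~$\preceq_n$. On each of the finite sets
$\Suc(u) \times \Suc(v)$ it coincides with $\preceq_n$ for large~$n$.
Hence $Z$ is a correspondence.
\end{proof}

Next we turn an instance into a pair of formulae. We use the propositions $\goal$, $\blk$, and
$\port_q$ for $q \in Q$. A \emph{$\blk$-successor} is a successor satisfying~$\blk$.
Given a grammar~$\calG$ and a formula $\alpha_q$ for each of its symbols, consider the equations
\[
  V_q = \alpha_q \land \bigvee_{q \to q_1\dots q_n}
    \Bigl[\, \Box_{n+1}\neg\blk \land
      \bigwedge_{\emptyset \neq I \subseteq \{1,\dots,n\}}
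        \Dia_{|I|}\Bigl(\blk \land \bigvee_{i \in I} V_{q_i}\Bigr) \Bigr]
\]
in fresh variables~$V_q$. We denote by $\calG[\alpha]$ the component of the greatest solution
that belongs to the initial symbol. By Hall's Theorem, the formula in brackets states that the
$\blk$-successors can be listed without repetition as $w_1,\dots,w_n$ with $w_i \in V_{q_i}$.
Therefore a state~$w$ satisfies $\calG[\alpha]$ if, and only if, there are a derivation~$g$
of~$\calG$ and a map $e$ from $\dom(g)$ to the states such that
\begin{itemize}
\item $e$ maps the root to~$w$,
\item $e$ maps $\Suc(u)$ bijectively to the $\blk$-successors of $e(u)$, for every~$u$, and
\item $e(u)$ satisfies $\alpha_{g(u)}$, for every~$u$.
\end{itemize}
We call such a pair $(g,e)$ a \emph{witness} for $\calG[\alpha]$ at~$w$.

\begin{Def}\label{Def: formulae}
The formulae \emph{associated} with an instance $(\calG,\calH,R)$ are
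\begin{align*}
  \varphi &:= \mu X.\bigl(\goal \lor \calG[\alpha]\bigr)\,,
  &\text{where}\quad \alpha_q &:= \Dia(\port_q \land \Dia X)\,,\\
  \psi &:= \nu Y.\bigl(\neg\goal \land \calH[\beta]\bigr)\,,
  &\text{where}\quad \beta_{q'} &:= \bigwedge_{q\,:\,(q,q') \notin R} \Box(\neg\port_q \lor \Box Y)\,.
\end{align*}
\end{Def}

Note that the symbols of a derivation are not written in the labels of a model. They only
prescribe where the recursion continues. The two formulae interact as follows.
\begin{equation}\label{eq: conflict}
  \text{If $X \cap Y = \emptyset$ and some state satisfies $\alpha_q \land \beta_{q'}$,
  then $(q,q') \in R$.}
\end{equation}
In the next three statements we fix an instance and its associated formulae $\varphi$ and~$\psi$.

\begin{Prop}\label{Prop: separable}
If there is no correspondence, then $\varphi$ and $\psi$ are separated by a formula
$\mu X.\vartheta \in \Lmu k$ where $\vartheta$ contains no fixed-point operator.
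\end{Prop}
\begin{proof}
For a derivation $g$ of~$\calG$ and a vertex~$u$, define $\theta^0_{g,u} := \alpha_{g(u)}$ and
\[
  \theta^{i+1}_{g,u} := \alpha_{g(u)}
    \land \bigwedge_{0 < |I| \leq k} \Dia_{|I|}\Bigl(\blk \land \bigvee_{u' \in I} \theta^i_{g,u'}\Bigr)
    \land \bigwedge_{|I| < k} \Box_{|I|+1}\Bigl(\neg\blk \lor
          \bigvee_{u' \in \Suc(u) \setminus I} \theta^i_{g,u'}\Bigr)\,,
\]
where $I$ ranges over subsets of $\Suc(u)$. Let $n$ be the number from
Lemma~\ref{Lem: compactness}, and let $\theta$ be the disjunction of all formulae
$\theta^n_{g,u}$ where $u$ is the root of~$g$. These depend only on the vertices of depth at
most~$n$, so the disjunction is finite. We show that $\chi := \mu X.(\goal \lor \theta)$
is a separator.

Fix a system and any value of~$X$. If $(g,e)$ is a witness for $\calG[\alpha]$, then $e(u)$
satisfies $\theta^i_{g,u}$, by induction on~$i$. Indeed, the states in $e[I]$ verify the
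$\Dia$-conjunct for~$I$, and they are the only possible exceptions in the $\Box$-conjunct for~$I$.
Thus $\calG[\alpha]$ implies~$\theta$, and so $\varphi \models \chi$.

For $\psi \models \neg\chi$, let $Y$ be the set of states satisfying~$\psi$ and let $X$ be its
complement. As $\chi$ is a least fixed point, it suffices to prove that, for this value of~$X$,
no state $w \in Y$ satisfies $\goal \lor \theta$. Such a state does not satisfy $\goal$, and
there is a witness $(h,f)$ for $\calH[\beta]$ at~$w$. We claim that, for all derivations~$g$
of~$\calG$ and all vertices $u$ and~$v$,
\[
  f(v) \models \theta^i_{g,u} \quad\text{implies}\quad u \preceq_i v\,.
\]
By the choice of~$n$, it then follows that $w$ does not satisfy~$\theta$.

We have $(g(u),h(v)) \in R$ by~\eqref{eq: conflict}, which settles the case $i = 0$.
Suppose that $f(v) \models \theta^{i+1}_{g,u}$, and call $u' \in \Suc(u)$ and $v' \in \Suc(v)$
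neighbours if $f(v') \models \theta^i_{g,u'}$. By the inductive hypothesis neighbours are related
by~$\preceq_i$, so it remains to check Hall's condition.
A set $I \subseteq \Suc(u)$ with $0 < |I| \leq k$ has at least $|I|$ neighbours, by the
$\Dia$-conjunct for~$I$. Now let $J \subseteq \Suc(v)$ with $|J| \leq k$, and let $I$ be the set of
its neighbours. If $|I| < |J|$, then $|I| < k$ and the $|J|$ states in $f[J]$ are all exceptions
in the $\Box$-conjunct for~$I$, which allows only $|I|$ of them. Hence $|I| \geq |J|$.
\end{proof}

The converse is the heart of the proof. We build models $s_m$ of~$\varphi$ and $t_m$ of~$\psi$
that refer to each other at those places where the respective formula imposes no condition.
The state $s_m$ satisfies~$\varphi$ because it has access to $s_{m-1}$. We hide this step
downwards by offering $s_{m-1}$ together with all $s_l$ for $l \geq m$.

\begin{Prop}\label{Prop: inseparable}
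If there is a correspondence, no formula of\/ $\Lmu k$ separates $\varphi$ and~$\psi$.
\end{Prop}
\begin{proof}
Let $(g,h,Z)$ be a correspondence. We define a system with the following states.
\begin{itemize}
\item There is a state $s_0$ with label $\{\goal\}$ and without successors.
\item For $m \geq 1$, $u \in \dom(g)$, and $v \in \dom(h)$, there are states $s_m^u$ and $t_m^v$
  with label $\{\blk\}$. We omit the superscript when it is the root.
\item For $q \in Q$, there are states $S_m^q$ $(m \geq 0)$ and $T_m^q$ $(m \geq 1)$ with label
  $\{\port_q\}$. We call them \emph{ports.}
\end{itemize}
The edges are given by
\begin{align*}
  \Suc(S_m^q) &:= \{\, s_l \mid l \geq m \,\}\,, \\
  \Suc(T_m^q) &:= \{\, t_l \mid l \geq m \,\}\,, \\
  \Suc(s_m^u) &:= \{\, s_m^{u'} \mid u' \in \Suc(u) \,\}
     \cup \{ S_{m-1}^{g(u)} \} \cup \{\, T_m^q \mid q \neq g(u) \,\}\,, \\
  \Suc(t_m^v) &:= \{\, t_m^{v'} \mid v' \in \Suc(v) \,\}
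     \cup \{\, S_m^q \mid (q,h(v)) \in R \,\} \cup \{\, T_m^q \mid (q,h(v)) \notin R \,\}\,.
\end{align*}

The state $s_0$ satisfies~$\varphi$. If $s_{m-1} \in X$, then $g$ and the map $u \mapsto s_m^u$
form a witness for $\calG[\alpha]$ at~$s_m$. By induction, every $s_m$ satisfies~$\varphi$.
For $Y := \{\, t_m \mid m \geq 1 \,\}$, the derivation $h$ and the map $v \mapsto t_m^v$ form a
witness for $\calH[\beta]$ at~$t_m$. As $\psi$ is a greatest fixed point, every $t_m$
satisfies~$\psi$.

Let $\chi \in \Lmu k$. Since there are finitely many types, we can choose $N \geq 1$ such that,
in each of the two sequences $(s_l)_{l \geq N}$ and $(t_l)_{l \geq N}$, every type that occurs at
all occurs infinitely often. Let $B$ consist of the following pairs and their converses:
\begin{itemize}
\item[(i)] $(s_m^u,t_{m'}^v)$, for $(u,v) \in Z$ and $m,m' > N$;
\item[(ii)] $(S_m^q,T_{m'}^q)$, for $q \in Q$ and $m,m' > N$;
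\item[(iii)] $(S_m^q,S_{m'}^q)$ and $(T_m^q,T_{m'}^q)$, for $q \in Q$ and $m,m' \geq N$.
\end{itemize}
We verify the hypothesis of Lemma~\ref{Lem: replacement}. Related states have the same label.
As $B$ is symmetric, we only need to look at the successors of the listed pairs.

(i) The pairs of kind~(i) $k$-match the $\blk$-successors of the two states, because $Z$
$k$-matches $\Suc(u)$ with $\Suc(v)$. Apart from these, each state has exactly one port for every
$q \in Q$, and it suffices to show that the two ports for~$q$ are related by~$B$.
If $q = g(u)$, then $(q,h(v)) \in R$. So the ports are $S_{m-1}^q$ and $S_{m'}^q$, and they form
a pair of kind~(iii) since $m-1 \geq N$. If $q \neq g(u)$, the first port is $T_m^q$ and the
second one is $S_{m'}^q$ or $T_{m'}^q$. This gives the converse of a pair of kind~(ii), or a pair
of kind~(iii).

(ii) Both sets of successors are infinite. Since $Z$ contains the pair of roots, any element of
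the first set and any element of the second one form a pair of kind~(i).

(iii) By the choice of~$N$, each successor of either state has the same type as infinitely many
successors of the other one. Hence $\equiv_\chi$ $k$-matches the two sets.

The lemma now yields $s_{N+1} \equiv_\chi t_{N+1}$. So $\chi$ has the same truth value in a model
of~$\varphi$ and in a model of~$\psi$.
\end{proof}

Bisimilar models, on the other hand, give rise to a correspondence of a special kind.

\begin{Lem}\label{Lem: difunctional}
If a model of $\varphi$ is $k$-bisimilar to a model of~$\psi$, there is a difunctional
correspondence.
\end{Lem}
\begin{proof}
We work in the disjoint union of the two models. Let $Y$ be the set of states satisfying~$\psi$,
and let $X$ be the set of states that are not $k$-bisimilar to any state in~$Y$.
By assumption, the least fixed point~$\varphi$ is not contained in~$X$. So, for this value of~$X$,
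some state $w \notin X$ satisfies $\goal \lor \calG[\alpha]$. Choose $w' \in Y$ with
$w \sim_k w'$. As $w'$ does not satisfy $\goal$, neither does~$w$. Thus there are witnesses
$(g,e)$ for $\calG[\alpha]$ at~$w$ and $(h,f)$ for $\calH[\beta]$ at~$w'$. Set
\[
  Z := \{\, (u,v) \mid e(u) \sim_k f(v) \,\}\,.
\]
This relation contains the pair of roots, and it is difunctional because $\sim_k$ is an
equivalence relation. Let $(u,v) \in Z$. Since $\sim_k$ preserves labels, it $k$-matches the
$\blk$-successors of $e(u)$ with those of $f(v)$. Hence $Z$ $k$-matches $\Suc(u)$ with $\Suc(v)$.
Finally, $X$ is a union of $\sim_k$-classes, so $\alpha_{g(u)}$ transfers from $e(u)$ to $f(v)$.
By~\eqref{eq: conflict} we get $(g(u),h(v)) \in R$.
\end{proof}

It remains to encode a domino system $\calD = (D,H,V)$ by an instance. The vertices at depth
$n \geq 2$ will represent the points of the torus $\mathbb T_n := (\mathbb Z/2^n\mathbb Z)^2$,
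which we identify with $[2^n]^2$. Two points are \emph{adjacent} if they differ by $\pm(1,0)$ or
$\pm(0,1)$. A point $(x,y)$ is \emph{even} or \emph{odd} according to the parity of $x+y$.
The grammar~$\calG$ generates the even points, $\calH$ generates the odd ones, and a
correspondence will have to relate adjacent points.

Coordinates are generated starting with the least significant bit, as in the binary adding
machine. For $n \geq 2$ and $x \in [2^n]$, the \emph{signature}
$\xi = \sig_n(x) \in [4] \times [2] \times [2]$ has the components
\begin{itemize}
\item $\res\xi := x \bmod 4$,
\item $\lead\xi :=$ the most significant of the $n$ bits of~$x$,
\item $\car\xi := 1$ if all of the other $n-1$ bits are~$1$, and $\car\xi := 0$ otherwise.
\end{itemize}
For a triple $\xi \in [4] \times [2] \times [2]$ and a bit~$i$, we set
$\xi * i := (\res\xi,\ i,\ \lead\xi\cdot\car\xi)$.
Then, for $\xi = \sig_n(x)$,
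\begin{itemize}
\item[(S1)] $x = 2^n-1$ if, and only if, $\lead\xi \cdot \car\xi = 1$,
\item[(S2)] $\sig_{n+1}(x + i2^n) = \xi * i$,
\item[(S3)] the most significant bit of $(x+1) \bmod 2^n$ is $\lead\xi \oplus \car\xi$,
\end{itemize}
where $\oplus$ is addition modulo~$2$.

\begin{Def}\label{Def: instance}
(a) A \emph{cell} is a triple $(\xi,\eta,d)$ with $\xi,\eta \in [4] \times [2] \times [2]$ and
$d \in D$. A \emph{cell for} a point $(x,y) \in \mathbb T_2$ is one of the form
$(\sig_2(x),\sig_2(y),d)$. The \emph{cell rules} are all rules
\[
  (\xi,\eta,d) \to c_{00}\,c_{01}\,c_{10}\,c_{11}\,,
  \quad\text{where } c_{ij} = (\xi * i,\ \eta * j,\ d_{ij}) \text{ with arbitrary } d_{ij} \in D\,.
\]

(b) The grammar $\calG$ has all cells and cell rules, and two further symbols $a_0$ and~$a_1$,
of which $a_0$ is initial. It rewrites $a_0$ to $k$ copies of~$a_1$. It rewrites $a_1$ to any list
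that consists of $8k$ cells (not necessarily distinct) for each of the eight even points
of~$\mathbb T_2$.

(c) The grammar $\calH$ has all cells and cell rules, an initial symbol~$b_0$, and a symbol $b_o$
for each of the eight odd points $o \in \mathbb T_2$. It rewrites $b_0$ to a list with $k$ copies
of each~$b_o$. It rewrites $b_o$ to any list of $k$ cells for~$o$.

(d) A cell $(\xi',\eta',d')$ \emph{lies east of} a cell $(\xi,\eta,d)$ if
$\res\xi' \equiv \res\xi + 1 \pmod 4$ and $\res\eta' = \res\eta$.
In this case we say that it \emph{fits} if
\[
  \lead\xi' = \lead\xi \oplus \car\xi\,,\qquad
  \lead\eta' = \lead\eta\,,\qquad\text{and}\qquad
  \bigl(\lead\xi \cdot \car\xi = 1 \text{ or } (d,d') \in H\bigr)\,.
\]
Lying \emph{north} of a cell, and fitting there, are defined in the same way with the two
signatures exchanged and with $V$ in place of~$H$. Two cells \emph{clash} if one of them lies east
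or north of the other one without fitting. The relation~$R$ consists of all pairs of symbols
except the pairs of cells that clash.
\end{Def}

In a derivation of either grammar, the vertices of depth $n \geq 2$ carry cells. We assign to
each of them a \emph{position} in~$\mathbb T_n$. A vertex of depth~$2$ has position~$z$ if it
carries a cell for~$z$. If a vertex of depth~$n$ has position $(x,y)$, its successor with symbol
$c_{ij}$ has position $(x+i2^n,y+j2^n)$. Thus the positions of the four successors are the four
points of $\mathbb T_{n+1}$ that reduce to $(x,y)$ modulo~$2^n$. By~(S2), a vertex of depth~$n$
with position $(x,y)$ carries a cell of the form $(\sig_n(x),\sig_n(y),d)$.

\begin{Lem}\label{Lem: completeness}
If $\calD$ is solvable, the instance $(\calG,\calH,R)$ has a correspondence.
\end{Lem}
\begin{proof}
Let $\tau$ be a tiling of~$\mathbb N^2$. Take the derivations $g$ and~$h$ in which every vertex
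with position $(x,y)$ carries the domino $\tau(x,y)$. Let $Z$ consist of the pair of roots, all
pairs of vertices of depth~$1$, and those pairs of vertices of the same depth $n \geq 2$ whose
positions
\begin{itemize}
\item[(i)] are adjacent in $\mathbb T_n$, or
\item[(ii)] reduce modulo~$4$ to points that are not adjacent in~$\mathbb T_2$.
\end{itemize}
In particular, $Z$ contains all pairs of vertices of depth~$2$. Since every vertex of depth $0$
or~$1$ has at least $k$ successors, the pairs at these two depths satisfy the conditions for a
correspondence.

For a pair of kind~(ii), neither cell lies east or north of the other one, so they do not clash.
Both vertices have four successors, and all pairs of successors are again of kind~(ii).

For a pair of kind~(i), the two positions are, in some order, $z$ and $z+\delta$ with
$\delta \in \{(1,0),(0,1)\}$. By symmetry assume that $\delta = (1,0)$. Then the cell at
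$z+\delta$ lies east of the one at~$z$. As residues are taken modulo~$4$, this is the only way in
which one of them lies east or north of the other. It fits by (S1), (S3), and the fact that
$\tau$ is a tiling. Finally, translation by~$\delta$ in $\mathbb T_{n+1}$ induces a bijection
between the two sets of successors that consists of pairs of kind~(i).
\end{proof}

\begin{Lem}\label{Lem: soundness}
If $(g,h,Z)$ is a correspondence for $(\calG,\calH,R)$, then $\calD$ is solvable and $Z$ is not
difunctional.
\end{Lem}
\begin{proof}
We call two vertices \emph{related} if they form a pair of~$Z$ in some order.
Observe that, if $Z$ $k$-matches two sets one of which has exactly $k$ elements, then each element
of that set is related to all but at most $k-1$ elements of the other set. Indeed, any $k$
elements of the other set are mapped injectively, and hence onto, the first one.

Fix a successor $u$ of the root of~$g$. By the observation, for every odd point
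$o \in \mathbb T_2$ there is a successor $v_o$ of the root of~$h$ that carries $b_o$ and is
related to~$u$. Fix one of the $k$ successors of~$v_o$ and call it $w_2(o)$.
Again by the observation, at most $8(k-1)$ successors of~$u$ fail to be related to all eight
vertices $w_2(o)$. For each even point $z \in \mathbb T_2$, the vertex $u$ has $8k$ successors with
position~$z$. So we can choose one of them, $w_2(z)$, that is related to every $w_2(o)$.

For $n > 2$ and $z \in \mathbb T_n$, let $w_n(z)$ be the unique descendant of $w_2(z \bmod 4)$ of
depth~$n$ and position~$z$. It belongs to~$g$ if $z$ is even, and to~$h$ otherwise.
We prove by induction on $n \geq 2$ that
\begin{equation}\label{eq: grid}
  w_n(z) \text{ and } w_n(z') \text{ are related, for all adjacent } z,z' \in \mathbb T_n\,.
\end{equation}
For $n = 2$ this holds by construction. Let $z,z' \in \mathbb T_{n+1}$ be adjacent.
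By symmetry we may assume that $z' = z + (1,0)$. The parents of $w_{n+1}(z)$ and $w_{n+1}(z')$ are
related by the inductive hypothesis. Hence $w_{n+1}(z)$ is related to some vertex
$w_{n+1}(z'')$ with $z'' \equiv z' \pmod{2^n}$. The cell of $w_{n+1}(z'')$ lies east of the cell
of $w_{n+1}(z)$. The two do not clash, so it fits. By~(S3), both coordinates of~$z''$ have the
same most significant bit as those of~$z'$. Thus $z'' = z'$, which proves~\eqref{eq: grid}.

Let $\tau_n(z)$ be the domino carried by $w_n(z)$. For $x < 2^n-1$, the cell of $w_n(x+1,y)$ lies
east of the one of $w_n(x,y)$, and it fits by~\eqref{eq: grid}. By~(S1) this implies
$(\tau_n(x,y),\tau_n(x+1,y)) \in H$. The vertical condition follows in the same way.
So $\tau_n$ is a tiling of $[2^n]^2$ for every $n \geq 2$, and $\calD$ is solvable.

Finally, suppose that $Z$ is difunctional. The adjacency graph of $\mathbb T_3$ is connected and
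its edges join even points to odd ones. By~\eqref{eq: grid} and induction on the length of a path,
$w_3(z)$ is then related to $w_3(z')$ for every even~$z$ and every odd~$z'$.
But $\sig_3(0) = (0,0,0)$ and $\sig_3(5) = (1,1,0)$. So the cell of $w_3(5,0)$ lies east of the one
of $w_3(0,0)$ without fitting, a contradiction.
\end{proof}

We can now put the pieces together.

\begin{proof}[Proof of Theorem~\ref{Thm: main}]
Let $\varphi$ and $\psi$ be the formulae associated with the instance from
Definition~\ref{Def: instance}. They are computable from $k$ and~$\calD$. No rule has more than
$64k$ symbols on its right-hand side, so both belong to $\Lmu{64k+1}$.

(a) By Lemma~\ref{Lem: soundness} there is no difunctional correspondence.
Hence the claim follows from Lemma~\ref{Lem: difunctional}.

(b) If $\calD$ is solvable, Lemma~\ref{Lem: completeness} provides a correspondence, and
Proposition~\ref{Prop: inseparable} applies.

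(c) If $\calD$ is not solvable, there is no correspondence by Lemma~\ref{Lem: soundness}, and
Proposition~\ref{Prop: separable} provides the separator.
\end{proof}

\end{document}
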